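# Forbidden Milnor numbers of projective hypersurfaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We study which integers occur as the sum of the Milnor numbers of a degree $d$ hypersurface in $\mathbb P^n$ with isolated singularities, a problem posed by Huh. We solve it asymptotically in every dimension. The limit points of the polar degree divided by $(d-1)^{n-1}$ are exactly $0,\frac12,\frac23,\frac34,\ldots$ and the real numbers $\geqslant1$. The gaps come from a structure theorem: a hypersurface of large degree and small polar degree is a union of fibers of a fibration of $\mathbb P^n$ by affine lines.

## 1. Main results

**1.1**
Let $V=\{h=0\}\subseteq\mathbb P^n$, $n\geqslant2$, be a complex hypersurface of degree $d$ with only isolated singular points. Write $\mu(V)$ for the sum of its Milnor numbers. The degree of the gradient map of $h$, called the *polar degree*, is
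$$\operatorname{pol}(V)=(d-1)^n-\mu(V)=(-1)^n\chi\bigl(\mathbb P^n\setminus(V\cup H)\bigr),$$
where $H$ is a general hyperplane [DP03].

Huh proved that $\operatorname{pol}(V)\neq1$ when $n,d\geqslant3$, and asked which other values of $\mu(V)$ are forbidden [Huh14]. Siersma, Steenbrink and Tibăr classified the hypersurfaces of polar degree $2$, and showed that each positive value occurs for only finitely many pairs $(n,d)$ with $d\geqslant3$ [SST21]. For plane curves the least positive value is $\lfloor d/2\rfloor$ [Pło14, Shi16].

We show that the forbidden values fill an infinite sequence of gaps.

THEOREM 1. *For every $n\geqslant2$ and $\varepsilon>0$ there is a constant $C$ with the following property. If $\operatorname{pol}(V)\leqslant(1-\varepsilon)(d-1)^{n-1}$, then*
$$\Bigl|\operatorname{pol}(V)-\Bigl(1-\frac1k\Bigr)(d-1)^{n-1}\Bigr|\leqslant Cd^{n-2}$$
*for some positive integer $k\leqslant1/\varepsilon$.*

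Every $k$ occurs, and the gaps stop just above $(d-1)^{n-1}$.

THEOREM 2. *Let $n\geqslant2$ and $d\geqslant3$. The following numbers are polar degrees of degree $d$ hypersurfaces in $\mathbb P^n$ with only isolated singular points:*

(i) *$(1-\frac1k)\,d\,(d-1)^{n-2}$, for every divisor $k$ of $d$;*

(ii) *all integers from $(d-1)+(d-1)^2+\cdots+(d-1)^{n-1}$ to $(d-1)^n$.*

COROLLARY 3. *Fix $n\geqslant2$. As $d\to\infty$, the real limit points of $\operatorname{pol}(V)/(d-1)^{n-1}$ form the set*
$$\Bigl\{0,\ \frac12,\ \frac23,\ \frac34,\ \ldots\Bigr\}\cup[1,\infty).$$
*The number of integers in $[0,(d-1)^n]$ not of the form $\mu(V)$ is asymptotic to $d^{n-1}$.*

These statements are asymptotic. We do not compute $C$, and we do not decide which individual integers occur in the intervals left open by the two theorems.

**1.2**
The integer $k$ has a geometric meaning.

THEOREM 4. *Let $n\geqslant3$ and $\varepsilon>0$. Suppose that $\operatorname{pol}(V)\leqslant(1-\varepsilon)(d-1)^{n-1}$, and that $d$ is large in terms of $n$ and $\varepsilon$. Then there is a dominant rational map $\pi:\mathbb P^n\dashrightarrow B$ such that*

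(i) *the closure $\Gamma$ of a general fiber is a curve of degree $k\leqslant1/\varepsilon$ with $\Gamma\setminus V\simeq\mathbb A^1$,*

(ii) *$V$ is the closure of the inverse image of a divisor in $B$, and*

(iii) *$\operatorname{pol}(V)=(1-\frac1k)(d-1)^{n-1}+O(d^{n-2})$.*

*The maps $\pi$ form a bounded family. This family and the implied constant depend only on $n$ and $\varepsilon$.*

This gives Theorem 1 for $n\geqslant3$, since bounded $d$ can be absorbed in $C$. The case $n=2$ follows, because replacing $h$ by $h+z_3^d$ multiplies the polar degree by $d-1$.

The hypothesis says that $\chi(\mathbb P^n\setminus V)$ has order $d^{n-1}$ and sign opposite to $(-1)^n$. For surfaces, the link between negative Euler characteristic and rulings is classical. See [JS95] for complements of plane curves. Theorem 4 is a statement of this kind in arbitrary dimension.

**1.3**
The paper is organized as follows.

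In Section 2, we prove a stability theorem for the multiplier ideals of isolated singularities. The idea of counting Frobenius coefficients is borrowed from recent work on Durfee's inequality: see [LYZ26] and the account of Du's argument given there.

In Section 3, we deduce that the singularities of $V$ are almost entirely visible on blow-ups of $\mathbb P^n$ whose complexity does not depend on $d$.

In Section 4, we show that the logarithmic tangent bundles of these blow-ups have subsheaves of positive slope. The model for this step is Miyaoka's passage from generic semipositivity to Chern class inequalities [Miy87].

Theorems 4 and 2 are proved in Sections 5 and 6.

## 2. A stability theorem for multiplier ideals

Let $f\in S=\mathbb C[x_1,\ldots,x_n]$ define a hypersurface with isolated singular points, and let $\mu$ be the sum of their Milnor numbers. Let $\nu(\beta)$ be the colength of the multiplier ideal $\mathcal J(f^\beta)$ for $0\leqslant\beta<1$, and set
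$$\delta(f)=\sup_{0\leqslant\beta<1}\Bigl(\frac{\mu\beta^n}{n!}-\nu(\beta)\Bigr)\geqslant0 .$$
In this section a *valuation* is a positive multiple of a divisorial valuation centered at one of the singular points. We write $a(v)$ for the log discrepancy of $v$ over $\mathbb C^n$, and $e(\mathfrak a)$ for the sum of the local multiplicities of an ideal $\mathfrak a$ of finite colength.

THEOREM 5. *There is a constant $c$, depending only on $n$, with the following property. Let $t>0$ and $s\geqslant1$. If $\mathfrak a$ has finite colength and $v(\mathfrak a)\geqslant t\,(v(f)-s\,a(v))$ for all valuations $v$, then*
$$e(\mathfrak a)\geqslant t^n\bigl(\mu-c\,s\,\delta(f)\bigr).$$

**2.1**
For a nonzero constant vector field $\partial$, put $w(v)=\sup_g\,(v(g)-v(\partial g))$, where $g$ runs over the nonzero polynomials.

LEMMA 6. *If $v'$ is the restriction of $v$ to the polynomial ring $\ker\partial$, then $a(v)=a(v')+w(v)$.*

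*Proof.* Let $E$ and $E'$ be the divisors defining $v$ and $v'$. The projection along $\partial$ is log smooth at the generic point of $E$. So the logarithmic vector fields there have a basis consisting of a field $u\partial$ and lifts of a basis for $E'$. We have $w(v)=v(u)$. Now evaluate $dx_1\wedge\cdots\wedge dx_n$ on this basis. □

In particular $w(v)\leqslant a(v)$. For a given $v$, a general $\partial$ maximizes $w(v)$. Then $a(v)\leqslant n\,w(v)$, because the wedge product of the coordinate fields has a pole of order $a(v)$ relative to a logarithmic basis.

**2.2**
Set $s_0=2^{2n+3}$ and $\alpha=1/(8s_0)$. Let $Y\to\mathbb C^n$ be the log canonical modification of $(\mathbb C^n,\alpha\operatorname{div}f)$ [OX12]. In this section $E$ runs over its exceptional prime divisors. Fix a general $\partial$, and write
$$N_E=\operatorname{ord}_Ef,\qquad a_E=a(\operatorname{ord}_E),\qquad w_E=w(\operatorname{ord}_E),\qquad Z=\sum(\alpha N_E-a_E)E .$$
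By the definition of $Y$, the divisor $-Z$ is relatively ample, and
$$\alpha\,v(f)-a(v)\leqslant v(Z)\quad\text{for all }v.\tag{1}$$

For a positive rational number $r\leqslant w_E$, put
$$v_r(g)=\min_j\bigl(\operatorname{ord}_E(\partial^jg)+jr\bigr).$$
This is the order of $g(x+y\partial)$ when the new variable $y$ has weight $r$, so it is a valuation. For $r=w_E$ it equals $\operatorname{ord}_E$. Hence $g\mapsto g(x+y\partial)$ induces an injective homomorphism of graded rings
$$\operatorname{gr}_ES\longrightarrow(\operatorname{gr}_ES)[y],$$
under which $\partial$ acts as $\partial/\partial y$. The *degree* of an element of $\operatorname{gr}_ES$ will mean the degree in $y$ of its image. Let $m_E$ be the degree of the initial form of $f$.

LEMMA 7.

(i) *For $\beta<\alpha$, we have $\mathcal J(f^\beta)=\{g\mid\operatorname{ord}_Eg+a_E>\beta N_E\text{ for all }E\}$.*

(ii) *For all $E$, we have $m_E\geqslant1/\alpha$.*

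*Proof.* Suppose $g$ satisfies the inequalities in (i). On $Y$, the divisor $\operatorname{div}g+(\alpha-\beta)\operatorname{div}f-Z$ is at least a positive multiple of $\operatorname{div}f$. By (1), $v(g)+a(v)>\beta v(f)$ for all $v$, so $g\in\mathcal J(f^\beta)$. The other inclusion is clear.

For (ii), let $r=w_E-\rho$ with $\rho>0$ small. Then $v_r(f)=N_E-\rho m_E$. The valuations $v_r$ and $\operatorname{ord}_E$ agree on $\ker\partial$, and $w(v_r)\leqslant r$. So $a(v_r)\leqslant a_E-\rho$ by Lemma 6. A multiple of $Z$ is cut out by an ideal of $S$, and $v_r\leqslant\operatorname{ord}_E$ on $S$. Therefore $v_r(Z)\leqslant\alpha N_E-a_E$. Applying (1) to $v_r$ gives $\alpha m_E\geqslant1$. □

**2.3**
For real $x$ and $s$, let $\ell(x,s)$ be the colength of
$$I(x,s)=\{g\in S\mid\operatorname{ord}_Eg\geqslant xN_E-sw_E\text{ for all }E\},$$
and put $\Phi_T(s)=\int_{-\infty}^T\ell(x,s)\,dx$.

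LEMMA 8. *The function $\Phi_T$ is convex.*

*Proof.* Put $o_s(g)=\min_E(\operatorname{ord}_Eg+sw_E)/N_E$, a concave function of $s$. Let $s_1\leqslant s\leqslant s_2$. For any polynomials $g_i$ forming a basis of $S/I(T,s_1)$,
$$\Phi_T(s)\leqslant\sum_i\max\{T-o_s(g_i),0\}.$$
Equality holds if the basis is adapted to the filtration $I(\cdot,s)$. Choose a basis adapted to both $I(\cdot,s_1)$ and $I(\cdot,s_2)$. The right side is convex in $s$, and the lemma follows. □

For $\beta,s\geqslant0$, the ideals $I(k\beta,ks)$ form a graded family. By [LM09, Theorem 3.8],
$$\mathcal V(\beta,s):=\lim_k\frac{\ell(k\beta,ks)}{k^n}=\lim_k\frac{e(I(k\beta,ks))}{n!\,k^n}.$$
This function is homogeneous of degree $n$. For $s\geqslant0$, define the convex function
$$\Psi(s)=\int_0^1\mathcal V(\beta,s)\,d\beta=\lim_{T\to\infty}\frac{\Phi_T(sT)}{T^{n+1}}.$$
Since $\mathcal V(\beta,s)\leqslant\beta^n\mathcal V(1,s)$ for $\beta\leqslant1$, we have
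$$e(\mathfrak a)\geqslant(n+1)!\,t^n\,\Psi(s)\quad\text{whenever}\quad\mathfrak a\subseteq I(t,ts).\tag{2}$$
The ideal generated by $f$ and its partial derivatives has multiplicity $\mu$ and lies in $I(1,1)$. Thus
$$\Psi(1)\leqslant m:=\mu/(n+1)!.\tag{3}$$

**2.4**
Put $G(x,s)=I(x,s)/\bigcup_{s'<s}I(x,s')$, a subspace of $\bigoplus_E\operatorname{gr}_ES$. For fixed $x$, the spaces $G(x,s)$ with $-1<s\leqslant0$ have total dimension $\sigma(x)=\ell(x,-1)-\ell(x,0)$. By Lemma 8,
$$s\int_{-\infty}^{T/2}\sigma(x)\,dx\geqslant\Phi_{T/2}(0)-\Phi_{T/2}(s)\quad\text{for all }s>0.\tag{4}$$

Order the divisors $E$. To a nonzero element of $G(x,s)$ attach the first $E$ at which it is nonzero, its degree $u$ there, and its coefficient of $y^u$. Choose bases of the spaces $G(x,s)$, $-1<s\leqslant 0$, in which elements with the same $(E,u)$ have independent coefficients. The operator $g\mapsto\partial^j(f^ig)$ maps $G(x,s)$ to $G(x+i,s+j)$. Looking at top coefficients, we see:

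$(*)$ *The basis elements for which $\prod_{l=0}^{j-1}(u+im_E-l)\neq0$ have independent images.*

LEMMA 9. *We have $\Psi(0)-\Psi(s_0)\geqslant2^{n+3}\bigl(\Psi(0)-\Psi(1)\bigr)$.*

*Proof.* Let $T$ be even, $i=T/2$, and $1\leqslant j\leqslant s_0T$. By Lemma 7(ii), $(*)$ applies to all basis elements. So $\ell(x+i,j-1)-\ell(x+i,j)\geqslant\sigma(x)$. Sum over $j$, integrate over $x\leqslant T/2$, and use (4) with $s=T/2$:
$$\Phi_T(0)-\Phi_T(s_0T)\geqslant2s_0\bigl(\Phi_{T/2}(0)-\Phi_{T/2}(T/2)\bigr).$$
Divide by $T^{n+1}$ and let $T\to\infty$. □

Put $\nu_1=\alpha^{-n-1}\int_0^\alpha\nu$ and $\nu_2=(\alpha/2)^{-n-1}\int_0^{\alpha/2}\nu$.

LEMMA 10. *We have $\Psi(0)\geqslant\nu_1$ and $2^{n+1}\bigl(\Psi(0)-\nu_1\bigr)\geqslant\nu_2-\Psi(s_0)$.*

*Proof.* Spread out the data over a finitely generated ring. Take a sequence of closed points that eventually leaves each proper closed subset, and pass to the geometric fibers, of characteristic $p\to\infty$. The numbers $N_E,a_E,w_E,m_E$ and the colengths of the finitely many ideals in Lemma 7(i) are preserved. So is the homomorphism of 2.2, which expresses that a certain divisor over $\mathbb A^{n+1}$ maps onto $E$ with ramification index one. Hence (4) and $(*)$ hold for the ideals $I^p(x,s)$ defined by the same inequalities in characteristic $p$. We mark the corresponding functions with a superscript $p$.

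For fixed $k$, the $\lceil T/k\rceil$-th power of the reduction of $I(k\beta,ks)$ lies in $I^p(T\beta,Ts)$. Its colength is the same as in characteristic zero, by generic flatness of the associated graded ring. By Fatou's lemma, as $p,T\to\infty$,
$$\limsup\ \Phi^p_T(sT)/T^{n+1}\leqslant\Psi(s).\tag{5}$$

Set $T=\alpha p$. For $0\leqslant x<T$, let $F_x$ be the Frobenius power of the reduction of $\mathcal J(f^{x/p})$. It has colength $p^n\nu(x/p)$ and is stable under $\partial$. For $x<0$, let $F_x$ be the unit ideal.

We claim that $I^p(x,0)\subseteq F_x$. Write $g\in I^p(x,0)$ as $\sum g_b^{\,p}\,x_1^{b_1}\cdots x_n^{b_n}$ with $0\leqslant b_i<p$. Each form $g_b\,dx_1\cdots dx_n$ is obtained by applying the Cartier operator to a monomial multiple of $g\,dx_1\cdots dx_n$. Therefore
$$\operatorname{ord}_Eg_b+a_E\geqslant(\operatorname{ord}_Eg+a_E)/p>xN_E/p,$$
which proves the claim. With (5), this gives the first inequality.

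Set $i_0=\lfloor T/2\rfloor$ and $j_0=\lceil p/8\rceil$. Call an integer $i\in[0,i_0)$ *good* for a basis element if the least nonnegative residue of $u+im_E$ modulo $p$ is at least $j_0$. By Lemma 7(ii), $i_0m_E\geqslant p/2-O(1)$. So the number of $i$ which are not good is at most
$$\Bigl(\frac{i_0m_E+j_0}{p}+1\Bigr)\Bigl(\frac{j_0}{m_E}+1\Bigr)\leqslant\Bigl(\frac{13}{32}+o(1)\Bigr)i_0<\frac{i_0}{2}.$$
For $g\in I^p(x,0)$, all the derivatives $\partial^j(f^ig)$ lie in $F_{x+i}$. By $(*)$, applied with $1\leqslant j\leqslant j_0$, the dimension of $F_{x+i}/I^p(x+i,0)$ is at least $j_0$ times the number of basis elements for which $i$ is good. Integrate over $x\leqslant T/2$, average over $i$, and use (4):
$$\Phi_T^p(0)-T^{n+1}\nu_1\geqslant\frac{j_0}{2}\int_{-\infty}^{T/2}\sigma^p\geqslant\Phi^p_{T/2}(0)-\Phi^p_{T/2}(p/16).$$
Here $p/16=s_0T/2$, and $\Phi^p_{T/2}(0)\geqslant(T/2)^{n+1}\nu_2$ by the claim. Now apply (5). □

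**2.5**

*Proof of Theorem 5.* Put $D=(2/\alpha)^n\delta(f)$, so that $\nu_1,\nu_2\geqslant m-D$. Put $z=\Psi(0)-m+D$. By Lemmas 9 and 10 and (3), we have $z\geqslant0$ and
$$2^{n+3}(z-D)\leqslant\Psi(0)-\Psi(s_0)\leqslant2^{n+2}z.$$
Hence $z\leqslant2D$ and $\Psi(0)-\Psi(s_0)\leqslant2^{n+3}D$. By convexity,
$$\Psi(s_0s)\geqslant m-D-2^{n+3}sD\quad\text{for }s\geqslant1.$$
Since $a_E\leqslant nw_E\leqslant s_0w_E$, the ideal $\mathfrak a$ lies in $I(t,ts_0s)$. The theorem follows from (2). □

## 3. Polar curves on bounded models

**3.1**
Until the end of Section 5, we fix $n$ and $\varepsilon$, put $\lambda=(d-1)^{n-1}$, and assume
$$P:=\operatorname{pol}(V)\leqslant(1-\varepsilon)\lambda.$$
An object is *bounded* if it belongs to a family of finite type independent of $V$ and $d$. The degree $d$ is always taken large in terms of the bounded data chosen so far.

A *model* is a smooth projective variety $Y$ with a birational morphism to $\mathbb P^n$ that is an isomorphism outside $\operatorname{Sing}V$, and whose exceptional locus $\Delta_Y$ is a simple normal crossing divisor. Let $H$ be the hyperplane class, and put
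$$R_Y=K_Y+\Delta_Y+(n+1)H=\sum_{E\subseteq\Delta_Y}a(\operatorname{ord}_E)\,E .$$
We suppress pull-backs, and write $D\leqslant D'$ if the class $D'-D$ is effective. If an ideal sheaf $\mathfrak a$ becomes invertible on a model, $Z(\mathfrak a)$ denotes its divisor.

Let $J$ be the ideal sheaf generated by the partial derivatives of $h$. The divisor $L=(d-1)H-Z(J)$ is base point free, with $L^n=P$ and $L^iH^{n-i}=(d-1)^i$ for $i<n$. The normalized class of the polar curve,
$$\gamma=L^{n-1}/\lambda,$$
pushes forward to a movable curve class on every model, and $H\cdot\gamma=1$.

For a positive integer $K<d$, let $\mathfrak b_K=\mathcal J(\frac KdV)$. By Nadel vanishing this ideal is $K$-regular. So it is bounded, and
$$M_K=KH-Z(\mathfrak b_K)$$
is base point free. By Noetherian induction, every bounded model is dominated by a bounded model on which $\mathfrak b_K$ is invertible.

**3.2**

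LEMMA 11. *There is an integer $c\geqslant1$, depending only on $n$, such that the following hold for fixed $K$, a bounded model $Y$, and large $d$.*

(i) *$L\cdot\Gamma\leqslant(\frac dKM_K+2KH)\cdot\Gamma$ for the strict transform $\Gamma$ of any curve in $\mathbb P^n$.*

(ii) *$M_K\cdot\gamma\leqslant c$ and $R_Y\cdot\gamma\leqslant c$.*

(iii) *$R_Y\cdot M_K^{n-1}/K^{n-1}=R_Y\cdot\gamma+O(K^{-1/2})$, with a constant depending only on the family of $Y$.*

*Proof.* Let $f$ be the equation of $V$ in the complement of a general hyperplane. For $\beta<1$, the colength $\nu(\beta)$ counts the spectral numbers $\leqslant\beta$ of the singular points, where spectra are normalized to lie in $(0,n)$ [Bud03]. In each interval $(t,t+1]$, these points together have no more spectral numbers than $x_1^d+\cdots+x_n^d$ [Ste85]; see [SST21, Section 2]. Summing over $t=\beta,\beta+1,\ldots$ gives
$$\nu(\beta)\geqslant\binom{\lfloor\beta d\rfloor}{n}-P .$$
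Hence $\delta(f)\leqslant3d^{n-1}$. The conclusion of Theorem 5 therefore takes the form
$$e(\mathfrak a)\geqslant t^n\bigl(d^n-c_0\,s\,d^{n-1}\bigr),\tag{6}$$
where $c_0$ depends only on $n$. Taking $t=K/d$ and $s=d/K$, we get $e(\mathfrak b_K)\geqslant K^n-c_0K^{n-1}$.

Put $r=\lfloor d/K\rfloor-1$. By subadditivity of multiplier ideals [Laz04, Theorem 9.5.20], $f\in\mathfrak b_K^{r+1}$. So $J\subseteq\mathfrak b_K^r$. The nef divisor
$$L'=(d-1)H-rZ(\mathfrak b_K)=rM_K+(d-1-rK)H$$
thus exceeds $L$ by an effective exceptional divisor. This proves (i). It also gives
$$M_K\cdot L^{n-1}\leqslant M_K\cdot L'^{\,n-1}=K\lambda-r^{n-1}e(\mathfrak b_K)\leqslant(c_0+1)\lambda .$$

The sections of $k(L+R_Y)$ are forms of degree $k(d-1)$. They generate an ideal $\mathfrak a\supseteq J^k$. We have $v(J)\geqslant v(f)-a(v)$ and $v(R_Y)\leqslant a(v)$, so (6) applies with $t=k$ and $s=2$. Computing volume by moving self-intersection numbers [Laz04, Theorem 11.4.11], we find
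$$\operatorname{vol}(L+R_Y)\leqslant2c_0d^{n-1}.$$
Choose a bounded nef $A$ with $R_Y+A$ nef. Siu's inequality [Laz04, Theorem 2.2.15] gives
$$\operatorname{vol}(L+R_Y)\geqslant(L+R_Y+A)^n-n(L+R_Y+A)^{n-1}A=P+nR_Y\cdot L^{n-1}+O(d^{n-2}).$$
This completes the proof of (ii).

For $0\leqslant i\leqslant n-2$, the form $Q_i(D,D')=D\cdot D'\cdot L'^{\,i}L^{n-2-i}$ is negative semidefinite on exceptional divisors, by the Hodge index theorem. We have
$$-\sum_iQ_i(L'-L,L'-L)=-(L'-L)(L'^{\,n-1}-L^{n-1})\leqslant2L'^{\,n}\leqslant2(c_0+1)\,d^n/K .$$
Also $Q_i(R_Y,R_Y)=O(d^{n-2})$ uniformly in $K$, since $L,L'\leqslant(d-1)H$. By the Cauchy–Schwarz inequality,
$$R_Y\cdot(L'^{\,n-1}-L^{n-1})=\sum_iQ_i(R_Y,L'-L)=O(d^{n-1}K^{-1/2}).$$
Since $R_Y\cdot L'^{\,n-1}=r^{n-1}R_Y\cdot M_K^{n-1}$, this proves (iii). □

## 4. Subsheaves of positive slope

**4.1**
Let $Y$ be a bounded model. Pushing out the Euler sequence gives a vector bundle $\mathcal P$ with
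$$0\longrightarrow\Omega_Y(\log\Delta_Y)\longrightarrow\mathcal P\longrightarrow\mathcal O_Y\longrightarrow0 .$$
It contains $\mathcal O(-H)^{n+1}$, with equality outside $\Delta_Y$, and $c_1(\mathcal P)=R_Y-(n+1)H$. Choose a bounded very ample divisor $A\geqslant H$ on $Y$ such that

- $\mathcal P$ embeds as a subsheaf of $\mathcal O(A)^{n+1}$, and
- $\mathcal P(A)$ has a resolution whose first $n$ terms are sums of globally generated line bundles.

We use the following fact. The Chern monomials of a nef vector bundle have nonnegative products with nef divisors, and these products are bounded by the corresponding ones for powers of $c_1$ [DPS94, Section 2].

In characteristic $p$, we write $F_q$ for the $q$-th power Frobenius morphism.

LEMMA 12. *Let $N=\tau M_K+sH$, where $\tau,s\in[0,1]\cap\frac1q\mathbb Z$ and $q$ is a power of $p$. Suppose that, on a sufficiently general reduction to characteristic $p$, the bundle $F_q^*\mathcal P\otimes\mathcal O(qN)$ is generically generated by its global sections. Then*
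$$P/\lambda\geqslant1-N\cdot\gamma-O(1/d),$$
*with a constant depending only on $K$ and the family of $Y$.*

*Proof.* The gradient of $h$ gives a map $\mathcal O(-L-H)\to\mathcal P$. Pass to a model $X$ which is a log resolution of $V$, and on which the saturation of the image is a subbundle. Let $\mathcal Q$ be the quotient, a bundle of rank $n$.

We first show that $c_n(\mathcal Q(H))=P$. A general linear form $l$ gives a section of $\mathcal Q(H)$. Outside $\operatorname{Sing}V$, its zeros are the $P$ reduced points of a fiber of the gradient map. Near a fiber over $\operatorname{Sing}V$, put $f=h/l^d$. Then
$$\mathcal P=\mathcal O\cdot\frac{dl}{l}\oplus\Omega_Y(\log\Delta_Y),\qquad\frac{dh}{h}=d\cdot\frac{dl}{l}+\frac{df}{f}.$$
If our section vanished at a point of this fiber, then $df/f$ would vanish there as a logarithmic form on $X$. This is impossible, since its residues are positive.

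The bundle $\mathcal Q(A)$ is globally generated, and $c_1(\mathcal Q(A))\leqslant L+(2n+2)A$. So the $k$-th Chern class of a bounded twist of $\mathcal Q$ has products $O(d^k)$ with bounded divisors. Moreover,
$$N\cdot c_{n-1}(\mathcal Q(H))\leqslant N\cdot L^{n-1}+O(d^{n-2}).$$
Restricting to a general hyperplane gives $H\cdot c_{n-1}(\mathcal Q(H))=\lambda$. Therefore
$$c_n(\mathcal Q(N))\leqslant P+N\cdot L^{n-1}-\lambda+O(d^{n-2}).$$
It remains to show that $c_n(\mathcal Q(N))\geqslant-O(d^{n-2})$.

In characteristic $p$, choose a generic isomorphism $\mathcal O^{n+1}\to F_q^*\mathcal P(qN)$. Blow up the maximal minors of the induced map to $F_q^*\mathcal Q(qN)$. Its image $\mathcal Q'$ becomes a globally generated bundle of rank $n$, which is a quotient of $\mathcal O^{n+1}$ by a line bundle. Define nef classes
$$B'=c_1(\mathcal Q')/q,\qquad B=c_1(\mathcal Q(N+A)).$$
Comparing determinants gives
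$$0\leqslant B-B'\leqslant nA+c_1(\mathcal P)+(n+1)N\leqslant(2n+1)A+(n+1)N.$$
Hence $A\cdot B'^{\,n-1}\geqslant A\cdot B^{n-1}-O(d^{n-2})$.

A general section of $\mathcal Q'(qA)$ has finitely many zeros. They all lie in the smooth open set where this bundle agrees with $F_q^*\mathcal Q(qN+qA)$. The larger bundle is also globally generated, so any further zeros of the section there contribute nonnegatively to its top Chern class [Ful98, Theorem 12.1]. Consequently
$$c_n(\mathcal Q(N+A))\geqslant q^{-n}c_n(\mathcal Q'(qA))=\sum_{i=0}^nA^iB'^{\,n-i}\geqslant A\cdot B^{n-1}-O(d^{n-2}).$$
Finally, $A\cdot B^{n-1}\geqslant A\cdot c_{n-1}(\mathcal Q(N+A))$, and
$$c_n(\mathcal Q(N))=c_n(\mathcal Q(N+A))-A\cdot c_{n-1}(\mathcal Q(N+A))+O(d^{n-2}).$$
The lemma follows. □

**4.2**

PROPOSITION 13. *Let $Y$ be a bounded model, and let $K$ be large in terms of its family. Let $Y'$ be a model dominating $Y$ on which $\mathfrak b_K$ is invertible. For large $d$, the pull-back of $T_Y(-\log\Delta_Y)$ to $Y'$ has a subsheaf of $\gamma$-slope greater than $\varepsilon/4$.*

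*Proof.* Suppose not. Then all subsheaves of $\mathcal P^*$ on $Y'$ have $\gamma$-slope at most $\varepsilon/4$. Put
$$M=M_K,\qquad s=\frac\varepsilon2,\qquad\tau=\frac{\varepsilon}{16(n+1)c},\qquad N=\tau M+sH .$$
We have $1-N\cdot\gamma>1-\frac34\varepsilon$. So we reach a contradiction if we verify the hypothesis of Lemma 12. Once $p$ is chosen, we replace $s$ and $\tau$ by slightly larger elements of $\mathbb Z[1/p]$. Put $\mathcal G=F_q^*\mathcal P(qN)$.

*Slopes of quotients.* Let $\gamma'=\gamma+\eta A'^{\,n-1}$, where $A'$ is ample on $Y'$ and $\eta>0$ is small. Then $\mu_{\max}(\mathcal P^*)<\varepsilon/3$ with respect to $\gamma'$. Saturated subsheaves of $\mathcal P^*$ with positive $\gamma'$-slope have $A'$-degree bounded below, in all characteristics. By Grothendieck's lemma they form a bounded family, so the inequality persists on a general reduction.

We recall the argument of [Lan04, Corollary 2.5]. Embed $\Omega_{Y'}$ in a sum of copies of a line bundle of $\gamma'$-degree $b>0$. Let $\mathcal E$ be a semistable sheaf. If two consecutive Harder–Narasimhan slopes of $F_p^*\mathcal E$ differed by more than $b$, the corresponding subsheaf would be preserved by the canonical connection. It would then descend and destabilize $\mathcal E$. By iteration,
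$$\mu_{\max}(F_q^*\mathcal P^*)\leqslant q\Bigl(\mu_{\max}(\mathcal P^*)+\frac{nb}{p-1}\Bigr)\leqslant\frac38q\varepsilon$$
for large $p$. Thus every nonzero torsion-free quotient of $\mathcal G$ has $\gamma'$-degree at least $q\varepsilon/8$.

*Counting sections.* Let $q\to\infty$. The higher cohomology of the $q$-th power of a nef line bundle has dimension $O(q^{n-1})$. By our choice of resolution, the same is true of $\mathcal G(qA)$. Hence
$$h^0(\mathcal G(qA))=q^n\operatorname{ch}_n(\mathcal P(N+A))+o(q^n).$$
Restrict $q$ times to a general member of $|A|$ and use $\mathcal P\subseteq\mathcal O(A)^{n+1}$. This gives
$$h^0(\mathcal G(qA))-h^0(\mathcal G)\leqslant(n+1)\,q^n\,\frac{(N+2A)^{n-1}A}{(n-1)!}+o(q^n).$$
Expand both expressions in powers of $M$, using $M^n\geqslant0$ and $M\leqslant KH$. The terms $M^{n-1}A$ cancel, and we obtain
$$h^0(\mathcal G)\geqslant\frac{(q\tau K)^{n-1}}{(n-1)!}\,q\kappa-o(q^n),\qquad\kappa=\frac{R_Y\cdot M^{n-1}}{K^{n-1}}+(n+1)(s-1)-O(1/K).\tag{7}$$
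The constant depends only on $\tau$ and the family of $Y$.

Let $r_i$ be the generic rank of the subsheaf generated by $H^0(\mathcal G(-iH))$. On a general hyperplane, $\mathcal G$ restricts to $\mathcal O(q(\tau K+s-1))^{n+1}$. So the restrictions of the sections of $\mathcal G(-iH)$ form a space of dimension at most $r_i\,h^0(\mathbb P^{n-1},\mathcal O(q\tau K))$. Summing over $i\geqslant0$ and comparing with (7) gives
$$\sum_{i\geqslant1}r_i\geqslant q\kappa-o(q).$$

Let $\mathcal G'\subseteq\mathcal G$ be the saturation of the subsheaf generated by all sections. Choose generically independent sections of the sheaves $\mathcal G(-iH)$, starting with the largest $i$. They give a subsheaf $\bigoplus_j\mathcal O(i_jH)\subseteq\mathcal G'$ of full rank, with $\sum_ji_j=\sum_{i\geqslant1}r_i$. Hence
$$c_1(\mathcal G/\mathcal G')\cdot\gamma'\leqslant q\,\bigl(c_1(\mathcal P(N))-\kappa H\bigr)\cdot\gamma'+o(q).$$
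By Lemma 11,
$$\bigl(c_1(\mathcal P(N))-\kappa H\bigr)\cdot\gamma\leqslant(n+1)\tau c+O(K^{-1/2})<\varepsilon/10 .$$
For small $\eta$ and large $q$, the quotient $\mathcal G/\mathcal G'$ therefore has $\gamma'$-degree less than $q\varepsilon/8$. It must be zero, and Lemma 12 applies. □

## 5. Proof of Theorem 4

**5.1**
We first produce rational curves. Intersection numbers of curves in $\mathbb P^n$ are computed with their strict transforms.

PROPOSITION 14. *There is $k_0$, depending only on $n$ and $\varepsilon$, with the following property. For every $\eta>0$ and large $d$, a general point of $\mathbb P^n$ lies on a rational curve $\Gamma$ with $H\cdot\Gamma\leqslant k_0$ and $L\cdot\Gamma\leqslant\eta d$.*

*Proof.* Start with $Y_0=\mathbb P^n$. Given $Y_i$, choose $K_i$ large enough for Proposition 13, and a bounded model $Y_{i+1}$ dominating $Y_i$ on which $\mathfrak b_{K_i}$ is invertible. The numbers $R_{Y_i}\cdot\gamma$ are nondecreasing and lie in $[0,c]$. So there is $i\leqslant8c/\varepsilon$ with
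$$(R_{Y_{i+1}}-R_{Y_i})\cdot\gamma\leqslant\varepsilon/8.$$
Put $Y=Y_{i+1}$ and $K=K_i$. The sheaf $T_Y(-\log\Delta_Y)$ is contained in the pull-back of $T_{Y_i}(-\log\Delta_{Y_i})$, and the determinants differ by $R_Y-R_{Y_i}$. By Proposition 13, $T_Y$ has a subsheaf of $\gamma$-slope greater than $\varepsilon/8$.

Let $\mathcal F$ be the maximal destabilizing subsheaf of $T_Y$. Its slope is positive, so it is a foliation with algebraic leaves [CP19, Theorem 1.1]. Put $N=H+M_K$, and fix a positive rational $t\leqslant\varepsilon/(8+8c)$. Then $(K_{\mathcal F}+tN)\cdot\gamma<0$.

Resolve $\mathcal F$ to a fibration with smooth general fiber $F$, and represent $tN$ by a general effective $\mathbb Q$-divisor. If $K_F+tN$ had nonnegative Iitaka dimension, then $K_{\mathcal F}+tN$ would be pseudo-effective [Dru17, Proposition 4.1]. Since $N$ is big on $F$, it follows that $K_F+\frac t2N$ is not pseudo-effective. It is therefore negative on a covering family of curves [BDPP13]. By bend and break [MM86], $F$ is covered by rational curves with
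$$N\cdot\Gamma\leqslant k_0:=4n/t .$$
Lemma 11(i) gives $L\cdot\Gamma\leqslant k_0(d/K+2K)$. It remains to choose all $K_i\geqslant2k_0/\eta$. □

**5.2**
Put $\eta_0=1/(4(k_0+1)^2)$. Call a rational curve *short* if $H\cdot\Gamma\leqslant k_0$ and $L\cdot\Gamma\leqslant\eta_0d$.

LEMMA 15. *At most one short curve passes through a very general point of $\mathbb P^n$.*

*Proof.* Work on a model where $L$ is defined, and put $N=L+\eta_0dH$. Suppose that two short curves pass through a very general point. Both are free, so their union can be smoothed keeping a general point $y$ of one of them fixed [Kol96, II.7.6]. We obtain a surface $\Sigma$ swept out by irreducible curves through $y$, each of $N$-degree at most $u=2(k_0+1)\eta_0d$.

No nonzero section of $jN|_\Sigma$ vanishes at $y$ to order greater than $ju$. Counting conditions gives
$$N^2\cdot\Sigma\leqslant u^2\operatorname{mult}_y\Sigma\leqslant\eta_0d^2\deg\Sigma .$$
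But $N^2\cdot\Sigma\geqslant2\eta_0d\,(L\cdot H\cdot\Sigma)=2\eta_0d(d-1)\deg\Sigma$, a contradiction. □

Apply the proof of Proposition 14 with $\eta=\eta_0$. The curve through a very general point of the bounded model $Y$ is free and has bounded degree. Its general deformations in $Y$ are short, by Lemma 11(i). By Lemma 15, exactly one of them passes through a general point.

Take the closure of this family in the Chow variety of $Y$, and normalize it and its universal cycle. We obtain a bounded morphism
$$\pi:\mathcal C\longrightarrow B$$
with one-dimensional fibers, and a bounded birational morphism $\mathcal C\to\mathbb P^n$. Let $\Gamma$ be the image of a general fiber, and let $k\leqslant k_0$ be its degree. By Lemma 15, smaller values of $\eta$ in Proposition 14 give the same curves. Therefore
$$L\cdot\Gamma=o(d).\tag{8}$$

**5.3**
We need to bound the contribution of the degenerate fibers.

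LEMMA 16. *Let $W\to\mathbb P^n$ be a bounded morphism from a variety of dimension $m$, and let $D$ be the reduced inverse image of $V$.*

(i) *We have $\chi(D)=O(d^m)$.*

(ii) *Suppose $W$ is smooth and projective, with a bounded surjection onto $\mathbb P^{m-1}$ whose general fiber meets $D$ in $b<\infty$ points. Then $\chi(D)=O((b+1)\,d^{m-1})$.*

*Proof.* By induction on $m$ and resolution, we may assume that $W$ is smooth and projective and that $D$ is a divisor. Blow up the singular scheme of $D$, with exceptional divisor $E$. The first jet of the equation of $D$ embeds $\mathcal O(E-D)$ as a subbundle of an extension of $\mathcal O$ by the pull-back of $\Omega_W$. Let $\mathcal Q$ be the quotient. Aluffi's formula [Alu99] says that
$$\chi(W\setminus D)=\int\frac{c(T_W)}{1+D-E}=(-1)^mc_m(\mathcal Q).$$
Choose a bounded ample $A$ with $\Omega_W(A)$ nef. Then $\mathcal Q(A)$ is nef, and its first Chern class is at most $D+K_W+mA$. So if $D\leqslant G$ with $G$ nef, the bound on Chern classes recalled in 4.1 gives $\chi(D)=O((G+A)^m)$.

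For (i), take $G=dH$. For (ii), make a further bounded blow-up to obtain a generically finite morphism $\psi:W\to\mathbb P^{m-1}\times\mathbb P^1$ extending the given map. By (i), this changes $\chi(D)$ by $O(d^{m-1})$. The divisor $\psi_*D$ has bidegree $(O(d),b)$, and $D\leqslant\psi^*\psi_*D+A'$ for a bounded ample $A'$. Take this divisor for $G$. □

**5.4**

*Proof of Theorem 4.* Let $H$ be a general hyperplane. For a dense open subset $B^\circ\subseteq B$, let $\Omega\subseteq\mathbb P^n$ be the open set obtained by removing the exceptional locus of $\mathcal C\to\mathbb P^n$ from $\pi^{-1}(B^\circ)$. Take $B^\circ$ bounded, smooth, and closed in a torus. Then $\Omega$ has nonconstant regular functions, so its complement contains a divisor, which meets $\Gamma$. Hence $\Gamma^\circ=\Gamma\cap\Omega$ is an affine curve. After shrinking $B^\circ$ in a bounded way, we may assume that

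- $\Omega\to B^\circ$ is affine and topologically locally trivial, with smooth rational fibers, and
- $H\cap\Omega\to B^\circ$ is an unramified covering of degree $k$.

The part of $\mathbb P^n\setminus\Omega$ of codimension at least two contributes $O(d^{n-2})$ to $\chi(V)$, by Lemma 16(i). Each divisor $W\subseteq\mathbb P^n\setminus\Omega$ is swept out by components $\Gamma'$ of the fibers of $\pi$ over a divisor in $B\setminus B^\circ$. Since $n\geqslant3$, the hypersurface $V$ is irreducible. Its degree is large, so it differs from $W$.

Suppose a general $\Gamma'$ has at most $b$ branches at points of $V$, for each such $W$. Applying Lemma 16 to resolutions of these divisors gives
$$\chi(V)=\chi(V\cap\Omega)+O\bigl((b+1)\,d^{n-2}\bigr).\tag{9}$$
Along each such branch, the chain rule gives $\operatorname{ord}h\geqslant\operatorname{ord}J+1$. So the number of branches is at most
$$\bigl(dH-Z(J)\bigr)\cdot\Gamma'=(H+L)\cdot\Gamma'\leqslant(H+L)\cdot\Gamma .$$
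By (8), we may take $b=o(d)$. We also have
$$\chi(V\cap H)=(-1)^n\lambda+O(d^{n-2}),\qquad P=\lambda+(-1)^{n-1}\chi(V)+O(d^{n-2}).\tag{10}$$

Suppose that $V$ dominates $B$. The map $V\cap\Omega\to B^\circ$ is affine and generically finite. Its fibers of positive dimension are curves, and they lie over a set of codimension at least two. The sheaf $\mathbb Q_{V\cap\Omega}[n-1]$ is perverse. Its direct image with compact supports lies in ${}^pD^{\leqslant0}$ by this description of the fibers, and in ${}^pD^{\geqslant0}$ by Artin's theorem. A perverse sheaf on a torus has nonnegative Euler characteristic [FK00]. Hence $(-1)^{n-1}\chi(V\cap\Omega)\geqslant0$. Now (9) and (10) give $P\geqslant\lambda-o(\lambda)$, contrary to our assumption.

Therefore $V\cap\Omega$ is the inverse image of an irreducible divisor $V_B\subseteq B^\circ$. This proves (ii). The general curves $\Gamma'$ in $\mathcal C$ now miss the strict transform of $V$. They can meet its inverse image only in the exceptional locus, so we may take $b$ bounded in (9). By Lemma 16(i) and (9),
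$$\chi(V\cap H)=k\,\chi(V_B)+O(d^{n-2}),\qquad\chi(V)=\chi(\Gamma^\circ)\,\chi(V_B)+O(d^{n-2}).$$
With (10), this gives
$$P=\Bigl(1-\frac{\chi(\Gamma^\circ)}{k}\Bigr)\lambda+O(d^{n-2}).$$
Since $P\leqslant(1-\varepsilon)\lambda$, we have $\chi(\Gamma^\circ)>0$. So $\Gamma^\circ\simeq\mathbb A^1$, and (iii) holds. As $k\leqslant k_0$, it follows that $k\leqslant1/\varepsilon$ for large $d$. Finally, $V$ meets $\Gamma$ but not $\Gamma^\circ$, so $\Gamma\setminus V=\Gamma^\circ$. This proves (i). □

## 6. Proof of Theorem 2

**6.1**

*Proof of Theorem 2(i).* Write $d=ks$, and choose distinct constants $c_1,\ldots,c_s$. The plane curve
$$\prod_{i=1}^s\bigl(z_2z_0^{k-1}-z_1^k-c_iz_0^k\bigr)=0$$
is the disjoint union of one point and $s$ affine lines. Its polar degree is $1-(s+1)+d=d-s$. Adding $z_3^d+\cdots+z_n^d$ to its equation multiplies this number by $(d-1)^{n-2}$. □

**6.2**

*Proof of Theorem 2(ii).* Put $\theta_n=\sum_{i=1}^{n-1}(d-1)^i$ and $\lambda=(d-1)^{n-1}$. We use induction on $n$. To start it, we allow arbitrary nonzero binary forms, a root of multiplicity $j$ having Milnor number $j-1$. Their polar degrees take all values from $0$ to $d-1$.

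Let $W=\{F(z_1,\ldots,z_n)=0\}$ have degree $d$, isolated singular points, and polar degree $P'$. Choose coordinates so that $z_1=0$ is a general hyperplane, and put $W_t=\{F+tz_1^d=0\}$. For a polynomial $g$ of degree $a$, with $2\leqslant a\leqslant d-1$, let
$$V=\{z_1^d\,g(z_0/z_1)+F=0\}.$$
The only possible singular point on $z_1=0$ is $(1:0:\cdots:0)$. It is semiquasihomogeneous, with Milnor number $(d-a-1)\lambda$. Applying the Thom–Sebastiani formula at the other points gives
$$\operatorname{pol}(V)=a\lambda-\sum_{g'(x)=0}\mu(g,x)\,\mu(W_{g(x)}).$$

By the Riemann existence theorem, we may prescribe distinct critical values of $g$ and their multiplicities. In each of the following constructions, the critical values not mentioned are general.

(a) Give $g$ a nondegenerate critical point with value $0$. Then $\operatorname{pol}(V)=(a-1)\lambda+P'$.

(b) For $a\geqslant3$, give $g$ a critical point with Milnor number $2$ and value $0$. Then $\operatorname{pol}(V)=(a-2)\lambda+2P'$.

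(c) For $a\geqslant4$ and $P'>0$, we can lower the value in (b) by $1$. The function $F/z_1^d$ has $P'$ nondegenerate critical points outside $W$. Their values are distinct, because the derivative of a critical value with respect to the linear form $z_1$ determines the critical point. So some $W_t$ with $t\neq0$ has a single node. Make $t$ a nondegenerate critical value of $g$.

(d) For $a=3$, $n\geqslant3$ and $P'>0$, we can lower the value in (b) by $3$. Take $g=x^3$, and choose $z_1$ so that $W_\infty=W\cap\{z_1=0\}$ has a single node, at a smooth point of $W$. Then $V$ still has isolated singular points. For both choices of $z_1$, projection from $(1:0:\cdots:0)$ gives
$$\chi(V)=4+3\chi(W_\infty)-2\chi(W).$$
So the node raises $\mu(V)$ by $3$.

The hyperplane in (d) exists by biduality, provided that the Gauss map of some component of $W$ is generically finite. For $n\geqslant4$ this holds because $W$ is not a cone. Indeed, positive-dimensional Gauss fibers must meet the finite singular locus. For $n=3$, the curve $W$ will come from (a). It meets a line in a single point, of multiplicity less than $d$, so it is not a union of lines.

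Now let $\theta_n\leqslant P\leqslant(d-1)^n$. When $n=2$ or $d=3$, construction (a) and induction give $P$. Otherwise write
$$P=(a-1)\lambda+j,\qquad0<j\leqslant\lambda,\qquad2\leqslant a\leqslant d-1.$$
If $j\geqslant\theta_{n-1}$, use (a) with $P'=j$. If $j<\theta_{n-1}$, then $a\geqslant3$. Use (b) with $2P'=\lambda+j$ if this number is even. If it is odd, use (c) with $2P'=\lambda+j+1$ or (d) with $2P'=\lambda+j+3$. Since $\theta_{n-1}\leqslant(\lambda-3)/2$ for $d\geqslant4$, we have $\theta_{n-1}\leqslant P'\leqslant\lambda$ in each case. So $W$ exists by induction. □
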